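\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Shifted Ramanujan-like series for $1/\pi^2$]{Shifted Ramanujan-like series for $1/\pi^2$\\ and values of $L(3,\chi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric series; WZ-method; Ramanujan-like series for $1/\pi^2$; modular equations; Epstein zeta function}

\begin{abstract}
We prove the conjectured expansions, up to and including the term in $L(3,\chi)x^5$, of the shifted Ramanujan-like series for $1/\pi^2$ with arguments $-1/48$, $-1/80^3$, $(3/5)^6$ and $1/7^4$ (Theorem \ref{four}). They are cases of a single formula, valid for modular equations of arbitrarily large odd degree (Theorem \ref{general}).
\end{abstract}

\maketitle

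\section{A modular WZ-method}

To shift a series is to replace its index $n$ by $n+x$, with $(a)_\nu=\Gamma(a+\nu)/\Gamma(a)$. The WZ-method handles a shifted series by writing its general term as a difference of two hypergeometric sums. We shall use a difference of two integrals of modular forms.

Let $\ell\in\{1,2\}$, let $N\ge 2\ell+1$ be odd, and put
\[
h=\ell+2,\qquad \theta=\frac1h,\qquad c=\pi\tan\pi\theta,\qquad u_0=\frac{2\pi}{\sqrt\ell}=\sqrt{\pi^2+c^2}.
\]
With $q=e^{2\pi i\tau}$ and the usual Eisenstein series, define
\[
E=\frac{E_4(\tau)+\ell^2E_4(\ell\tau)}{1+\ell^2},\qquad
G=\frac{E_6(\tau)+\ell^3E_6(\ell\tau)}{1+\ell^3},\qquad X=1-\frac{G^2}{E^3}.
\]
Then $X=Cq+\cdots$, where $C=1728$ if $\ell=1$ and $C=256$ if $\ell=2$. The following facts are classical \cite{BK}. The forms $E$ and $G$ have weights $4$ and $6$ for the group $\Gamma_\ell$ generated by $\tau\mapsto\tau+1$ and $S:\tau\mapsto-1/(\ell\tau)$. The function $X$ maps the triangle with vertices $i\infty$, $i/\sqrt\ell$, $\rho=\frac12+\frac{ic}{2\pi}$ and angles $0$, $\pi/2$, $\pi\theta$ conformally onto the upper half-plane, and sends the vertices to $0,1,\infty$. Finally, $q\,dX/dq=XG/E$.

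We use the variable $t=2\pi i(\tau-\frac12)$ and the function $Y=-X$. Thus $q=-e^t$, the point $\rho$ is $t=-c$, and $t\mapsto Nt$ replaces $q$ by $q^N$. Taking derivatives with respect to $t$, we have
\begin{equation}\label{EY}
G=E\,Y'/Y,\qquad (1+Y)E=(Y'/Y)^2 .
\end{equation}
The function $Y$ maps the union $\Omega$ of the triangle and its mirror image in $\re\tau=\frac12$ onto the plane cut along $(-\infty,0]$. It sends $-\infty<t<-c$ to the positive axis. It sends the sides $t=u\pm\pi i$, $u<-u_0$, to $Y=e^{\pm\pi i}X$, $0<X<1$.

For $\nu>0$ put
\[
f_\nu=\frac{Y^\nu}{E},\qquad g_\nu=GY^\nu,\qquad e_\nu(t)=\frac1{24}\int_{-\infty}^0s^4g_\nu(t+s)\,ds\quad(\re t<-c),
\]
so that $e_\nu^{(5)}=g_\nu$. By Bol's identity \cite{Bol}, the fifth derivative takes weight $-4$ to weight $6$. Hence $f_\nu^{(5)}/g_\nu$ is invariant under $\Gamma_\ell$. By (\ref{EY}), outside the orbit of $\rho$ the form $E$ has no zeros, and $G$ has only simple zeros, on the orbit of $i/\sqrt\ell$. An invariant function has even order there, so $f_\nu^{(5)}/g_\nu$ is a polynomial in $Y$. Its value at the cusp is $\nu^5$. As $w=-c-t\to0$ we have $Y\sim{\rm const}\cdot w^{-h}$, $E\sim h^2/(w^2Y)$ and $G\sim h^3/(w^3Y)$, which gives the leading term. Therefore
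\begin{equation}\label{bol}
f_\nu^{(5)}=\nu^5g_\nu+a(\nu)g_{\nu+1}+b(\nu)g_{\nu+2},\qquad b(\nu)=\prod_{m=-2}^2(\nu+1+m\theta).
\end{equation}
The value of $a(\nu)$ will not be needed. Integrating from $-\infty$, we also get
\[
f_\nu=\nu^5e_\nu+a(\nu)e_{\nu+1}+b(\nu)e_{\nu+2}.
\]

Let $\mathcal C$ be the contour that descends along $\re\tau=0$ to $i/\sqrt\ell$, follows the lower half of the circle $|\tau-\frac12-i/\sqrt\ell|=\frac12$, and ascends along $\re\tau=1$. We claim that
\begin{equation}\label{bound}
|X(\tau)|\le1\ \text{ on }\mathcal C,\qquad |X(N\tau)|<0.6\ \text{ on and inside }\mathcal C .
\end{equation}
The second bound follows from the $q$-expansion, because $\im N\tau\ge3/2$ if $\ell=1$ and $\im N\tau>1$ if $\ell=2$. For the first, let $\xi=(t+c)/(t-c)$. The $h$ rotations of $\Omega$ about $\rho$ fill an ideal polygon, and our circle is its inscribed circle $|\xi|=\xi_0$. In particular, $\rho$ is the only pole of $X$ inside $\mathcal C$. By reflection, $-\xi^h$ is a holomorphic function of $1/X\in\mathbb C\setminus[1,\infty)$ which vanishes at $0$ and preserves the upper half-plane. By the Nevanlinna representation, its Taylor coefficients are non-negative. Its value at $1$ is $\xi_0^h$, so in the polygon $|X|>1$ implies $|\xi|<\xi_0$. This proves the bound on the circle. On the vertical parts of $\mathcal C$ we have $0<X\le 1$.

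When an integral $\int_{-\infty}^{-c}Y^\nu\phi\,dt$, with $\phi$ meromorphic at $-c$, diverges at that point, we take its finite part. That is, we continue the part near $-c$ analytically in $\nu$. This is defined for $h\nu\notin\mathbb Z$, and integration by parts produces no term at $-c$. For the integrals $I$ and $J$ below, Hankel's formula shows that the finite part, multiplied by $2i\sin\pi h\nu$, is the integral of a branch of the integrand over $\mathcal C$.

Now define
\[
I(\alpha,\beta)=\int_{-\infty}^{-c}g_\alpha(t)e_\beta(Nt)\,dt,\qquad \Delta(\nu)=I(\nu+1,\nu)-I(\nu,\nu+1).
\]
From (\ref{bol}), integrating by parts five times in the second line, we obtain
\begin{align*}
\nu^5I(\nu+1,\nu)+a(\nu)I(\nu+1,\nu+1)+b(\nu)I(\nu+1,\nu+2)&=\textstyle\int g_{\nu+1}(t)f_\nu(Nt)\,dt,\\
\nu^5I(\nu,\nu+1)+a(\nu)I(\nu+1,\nu+1)+b(\nu)I(\nu+2,\nu+1)&=\textstyle-N^5\!\int f_\nu(t)g_{\nu+1}(Nt)\,dt.
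\end{align*}
Subtraction removes $a(\nu)$ and leaves
\begin{equation}\label{wz}
\nu^5\Delta(\nu)-b(\nu)\Delta(\nu+1)=J(\nu),\qquad J(\nu)=\int_{-\infty}^{-c}U^\nu\omega,
\end{equation}
where
\[
U=X(\tau)X(N\tau),\qquad \omega=-\frac{E(\tau)}{E(N\tau)}\,dX(\tau)-N^4\frac{E(N\tau)}{E(\tau)}\,dX(N\tau).
\]
The hypergeometric term
\[
W_\nu=\frac{(1-2\theta)_\nu(1-\theta)_\nu(1+\theta)_\nu(1+2\theta)_\nu}{(1)_\nu^4}
\]
satisfies $(\nu+1)^5W_{\nu+1}=b(\nu)W_\nu$ and has a finite limit as $\nu\to\infty$. So (\ref{wz}) telescopes after multiplication by $W_\nu$. Moreover, $\Delta(n+x)=O(0.6^n)$ by (\ref{bound}). Hence, for $x>0$ and $hx\notin\mathbb Z$,
\begin{equation}\label{iden}
\Sigma(x):=-\frac{\sin\pi hx}{\pi h}\sum_{n=0}^\infty W_{n+x}J(n+x)=-\frac{\sin\pi hx}{\pi h}\,x^5W_x\,\Delta(x).
\end{equation}
Hankel's formula and (\ref{bound}) also show that $\Sigma$ is holomorphic near $x=0$.

\section{An expansion for every degree}

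We now expand (\ref{iden}) as $x\to0^+$. We need the Mellin transforms
\[
\mu_\nu(\phi)=\int_{-\infty}^{-c}g_\nu\phi\,dt=\int_0^\infty Y^{\nu-1}E\phi\,dY .
\]
Their use as solutions of a recurrence is in the spirit of \cite{BV}. When $\phi$ is a polynomial of degree at most $4$, they reduce to the two integrals
\[
A(\nu)=\int_0^1X^{\nu-1}E\,(u^4-u_0^4)\,dX,\qquad B(\nu)=\int_0^1X^{\nu-1}E\,(u^3-u_0^2u)\,dX,
\]
in which $q=e^u$ and $u<-u_0$.

To see this, take the basis $p_m=(t+c)^{2+m}(t-c)^{2-m}=\xi^mp_0$, $|m|\le2$. By (\ref{EY}),
\[
Ep_0=\frac{4c^2}{1+Y}\left(\frac{d\log Y}{d\log\xi}\right)^2\sim\frac{4c^2h^2}{Y}\qquad(Y\to\infty).
\]
Thus $\psi=Y^{m\theta}Ep_m$ is holomorphic in $Y$ outside $[-1,0]$ and vanishes at $\infty$. It is bounded at $-1$, and it is $O(|Y|^{-3/4})$ at $0$. Cauchy's formula gives
\[
\psi(Y)=-\frac1\pi\int_0^1\frac{X^{m\theta}E\,\im\left(e^{\pi im\theta}p_m(u+\pi i)\right)}{X+Y}\,dX.
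\]
Since $\pi i\pm c=iu_0e^{\mp\pi i\theta}$, the imaginary part is
\[
\sin(\pi m\theta)(u^4-u_0^4)+4\pi\kappa_m(u^3-u_0^2u),
\]
where $\kappa_0=\kappa_{\pm2}=1$ and $\kappa_{\pm1}=\frac12(\cos\pi\theta+\sec\pi\theta)$. Integrating against $Y^{\nu-m\theta-1}$, we get
\begin{equation}\label{muAB}
\mu_\nu(p_m)=-\frac{\sin(\pi m\theta)A(\nu)+4\pi\kappa_mB(\nu)}{\sin\pi(\nu-m\theta)}.
\end{equation}
This holds first for $\max(0,m\theta)<\nu<1+m\theta$, and then by continuation.

If $\phi$ is holomorphic along $(-\infty,-c]$ and has polynomial growth, then
\[
\mu_{1+x}(\phi)=R(\phi)/x+O(1).
\]
As $g_1$ has a triple pole, $R(\phi)$ depends only on $\phi,\phi',\phi''$ at $-c$. We have $R(p_m)=0$ for $m\ne0$ by (\ref{muAB}), and $R(p_0)=-4c^2h^2$ by the behaviour of $Ep_0$. These values determine $R$, and the case $m=0$ of (\ref{muAB}) gives $B(1)$:
\begin{equation}\label{R}
R(\phi)=R_0\Big(\phi+c\phi'+\frac{c^2}3\phi''\Big)(-c),\qquad R_0=-\frac{3h^2}{2c^2},\qquad B(1)=\frac23c^4R_0 .
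\end{equation}

We need three more facts about $A$ and $B$. The first is their behaviour at $0$. Write $G=1+\sum G_nq^n$, and note that $E\,dX=GX\,du$. Separating the constant term of $G$, we find $B(x)=O(x^{-4})$ and
\begin{equation}\label{A0}
A(x)=\frac{24\,C^x}{x^5}\left(1-\frac{u_0^4}{24}x^4+\lambda x^5+O(x^6)\right),
\end{equation}
where $24\lambda=\frac45u_0^5+\int_{-\infty}^{-u_0}(G-1)(u^4-u_0^4)\,du$. This is Hecke's integral for $\Gamma(5)L(G,5)$, where
\[
L(G,s)=\sum_{n\ge1}\frac{G_n}{n^s}=-504\,\frac{1+\ell^{3-s}}{1+\ell^3}\,\zeta(s)\zeta(s-5).
\]
So $\lambda=252\,\zeta(5)(1+\ell^{-2})/(1+\ell^3)$.

The second fact is
\begin{equation}\label{cas}
\nu^5W_\nu\big(A(\nu)B(\nu+1)-B(\nu)A(\nu+1)\big)=24B(1).
\end{equation}
Indeed, integrate (\ref{bol}) against $p_0$ and $p_1$ and use (\ref{muAB}). We see that $A$ and $B$ solve the recurrence $\nu^5y_\nu-a(\nu)y_{\nu+1}+b(\nu)y_{\nu+2}=0$. Hence the left side of (\ref{cas}) has period $1$. The difference in it equals
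\[
\frac12\int_0^1\!\!\int_0^1(X_1X_2)^{\nu-1}F(X_1)F(X_2)\big(V(X_1)-V(X_2)\big)(X_2-X_1)\,dX_1\,dX_2,
\]
with $F=E(u^3-u_0^2u)$ and $V=u+u_0^2/u$. At $X=1$ we have $F\sim{\rm const}\cdot\sqrt{1-X}$, and $V$ is holomorphic because it is invariant under $S$. The substitution $X_i=e^{-s_i/\nu}$ therefore shows that the left side of (\ref{cas}) has a limit as $\nu\to\infty$. So it is constant, and (\ref{A0}) gives its value as $\nu\to0$.

The third fact is the value of $A(1)$. Put
\[
e_0(t)=\frac{t^5}{120}+\sum_{n\ge1}\frac{G_n}{n^5}q^n,\qquad Z(y)=\Big(e_0+ye_0'+\frac{y^2}3e_0''\Big)(-y)-\lambda .
\]
The Epstein zeta function $\mathcal E(\tau)=\sum_{(m,n)\ne(0,0)}(\im\tau)^3|m\tau+n|^{-6}$ has the Fourier expansion \cite[Chapter 3]{Iw}
\[
(\im\tau)^2\mathcal E(\tau)=2\zeta(6)(\im\tau)^5+\frac{3\pi}4\zeta(5)+\frac{3\pi}2\sum_{n\ge1}\sigma_{-5}(n)\Big(1+ny+\frac{n^2y^2}3\Big)\re q^n,
\]
where $y=2\pi\im\tau$. Let $\mathcal F(\tau)=\mathcal E(\tau)+\mathcal E(\ell\tau)$. Comparing term by term, we obtain
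\begin{equation}\label{eps}
Z(y)=-\frac{84\,y^2}{(1+\ell^3)\pi^3}\,\mathcal F\Big(\frac12+\frac{iy}{2\pi}\Big).
\end{equation}

Let $\sum_{r=0}^4T_rt^r$ be the Taylor polynomial of $e_0$ at $-c$. The remainder
\[
\tilde e(t)=\frac1{24}\int_{-c}^tG(s)(t-s)^4\,ds
\]
is invariant, in weight $-4$, under the rotation $\tau\mapsto1-1/(\ell\tau)$ about $\rho$. Therefore the polynomial $\delta(u)=\tilde e(u+\pi i)-\tilde e(u-\pi i)$ equals $\tilde e|S-\tilde e$, and so $\delta(u)=-(u/u_0)^4\delta(u_0^2/u)$. Computing its coefficients of $u^4$, $u^3$ and $u$, we deduce
\[
\delta(u)=\frac{\pi i}{12}\big(u^4-u_0^4-96T_4(u^3-u_0^2u)\big),\qquad T_2=-2c^2T_4 .
\]
The same invariance shows that $E\tilde e$ is holomorphic in $Y$ outside $[-1,0]$. It vanishes to order $2h$ at $t=-c$, so it is $O(Y^{-2})$. Integration around the cut gives $\int_0^1E\delta\,dX=0$, that is, $A(1)=96T_4B(1)$.

At $y=c$, the function $Z(y)$ has the same value and derivative as $T_0-\lambda-\frac13T_2y^2+T_4y^4$. Also, $\mathcal F$ is invariant under the rotation, so it is stationary at $\rho$. By (\ref{eps}) the derivative of $Z(y)/y^2$ vanishes at $c$, which means $T_0-\lambda=c^4T_4$. Thus $Z(c)=\frac83c^4T_4$, and by (\ref{R})
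\begin{equation}\label{A1}
A(1)=24R_0Z(c).
\end{equation}

We can now expand $\Delta(x)$. Let $p(t)=\sum_{r=0}^4(Nxt)^r/r!$. Termwise integration of the $q$-expansion of $g_x$ gives
\[
x^5e_x(Nt)=C^x\big(p(t)+x^5e_0(Nt)+x^6\phi_x(t)\big).
\]
Here $\phi_x$ is holomorphic and $O\big((1+|t|)^6e^{Nx|t|}\big)$ in a neighbourhood of $(-\infty,-c]$, uniformly for small $x$. So $\mu_{1+x}(\phi_x)=O(1/x)$. The integral $I(x,1+x)$ converges absolutely and stays bounded. Hence
\begin{equation}\label{D1}
x^5\Delta(x)=C^x\mu_{1+x}(p)+R_0\big(Z(Nc)+\lambda\big)x^4+O(x^5).
\end{equation}

By (\ref{muAB}) there are functions $\alpha,\beta$ of $x$ such that
\[
\mu_x(p)=-\alpha A(x)-\beta B(x),\qquad \mu_{1+x}(p)=\alpha A(1+x)+\beta B(1+x).
\]
Eliminating $\alpha$ and using (\ref{cas}), we get
\begin{equation}\label{D2}
A(x)\mu_{1+x}(p)=\frac{24B(1)\beta}{x^5W_x}-A(1+x)\mu_x(p).
\end{equation}
The contribution of the cusp shows that $\mu_x(p)=\sigma/x+O(1)$, where
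\[
\sigma=1-N+N^2-N^3+N^4=\frac{N^5+1}{N+1}.
\]

To find $\beta$, let $K_{r,m}$ be the coefficient of $w^{2+m}$ in $(w+1)^r(w-1)^{4-r}$. Then $16\,t^r=c^{r-4}\sum_mK_{r,m}p_m$, and therefore
\[
H(x):=\frac{2c^4\sin\pi hx}{3\pi h}\,\beta=\frac{\sin\pi hx}{6h}\sum_{r=0}^4\frac{(Ncx)^r}{r!}\sum_{m=-2}^2\frac{K_{r,m}\kappa_m}{\sin\pi(x-m\theta)} .
\]
With $w=\pi x$, this function is, for $\ell=1$ and $\ell=2$ respectively,
\begin{gather*}
1+\frac{Nw}2\sin2w-\frac{(Nw)^2}2\cos2w-\frac{7(Nw)^3}{12}\sin2w+\frac{(Nw)^4}{24}(9-20\sin^2w),\\
\begin{split}
\cos w+\frac{Nw}3(2\sin w-\sin^3w)&-\frac{(Nw)^2}6\cos w\cos2w\\
&-\frac{(Nw)^3}{18}(4\sin w-5\sin^3w)+\frac{(Nw)^4}{24}\cos3w .
\end{split}
\end{gather*}
In both cases $H$ is even and $H(0)=1$. We substitute (\ref{R}), (\ref{A0}) and (\ref{A1}) in (\ref{D2}), and the result in (\ref{D1}). The terms with $\lambda$ cancel, and (\ref{iden}) becomes
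\[
\Sigma(x)=-R_0\left[H(x)\Big(1+\frac{u_0^4}{24}x^4\Big)+\big(Z(Nc)-\sigma Z(c)\big)x^5\right]+O(x^6).
\]
Expanding $H$ and using (\ref{eps}), we arrive at the general result.

\begin{theorem}\label{general}
For $\ell\in\{1,2\}$ and every odd $N\ge2\ell+1$, the series in {\rm(\ref{iden})} satisfies
\[
\Sigma(x)=M\left(\frac1{\pi^2}-\frac k2x^2+\frac j{24}\pi^2x^4-\Lambda x^5\right)+O(x^6).
\]
Here, with $D=N^2\mathcal F(N\rho)-\frac{N^5+1}{N+1}\mathcal F(\rho)$, the constants are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\ell&M&k&j&\Lambda\\ \hline
1&9/2&N(N-2)&9N^4-28N^3+24N^2-16N+16&126D/\pi^3\\
2&24&\frac13(N-1)(N-3)&N^4-\frac{16}3N^3+10N^2-\frac{32}3N+5&28D/(3\pi^3)
\end{array}
\]
\end{theorem}

\section{Four shifted Ramanujan-like series for $1/\pi^2$}

For $(\ell,N)=(1,3),(1,5),(2,5),(2,7)$ the integral $J(\nu)$ reduces to Beta integrals. The group generated by $\Gamma_0(\ell N)$ and its Atkin--Lehner involutions then has genus zero and one cusp. Its Hauptmodul $s=q^{-1}+O(1)$ is the following \cite{CN}, where $\eta_d=\eta(d\tau)$:
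\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(\ell,N)&v&s&C^2/U\\ \hline
(1,3)&(\eta_1/\eta_3)^{12}&v+729/v+246&s^3(s-192)\\
(1,5)&(\eta_1/\eta_5)^{6}&v+125/v+130&(s^2-11520)^3\\
(2,5)&(\eta_1\eta_5)^4/(\eta_2\eta_{10})^{4}&v+16/v+28&s^4(s-20)^2\\
(2,7)&(\eta_1\eta_7)^3/(\eta_2\eta_{14})^{3}&v+8/v+16&(s^2-112)^4
\end{array}
\]
Both $U$ and $\omega$ are invariant under this group, since the involutions fix or interchange the two factors of $U$ and the two terms of $\omega$. As $1/U$ is holomorphic on the upper half-plane, it is a polynomial in $s$ of degree $N+1$. The last column is read off from its $q$-expansion.

The form $\omega$ is regular at the cusp. In the variable $\tau$, it has a pole of order at most $3$ where just one factor of $U$ is infinite, and of order at most $h+1$ where both are. A pole of order $n$ in $s$ has order $e(n-1)+1$ in $\tau$, where $e$ is the ramification index. So $\omega$ has at most the poles shown below, and five terms of its $q$-expansion determine the numerators. In the order of the table, $\omega/(C\,ds)$ is
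\begin{gather*}
\frac{s^2-972s+155520}{s^3(s-192)},\qquad
\frac{s^4-1000s^3+262710s^2-26640000s+936230400}{(s^2-11520)^3},\\
\frac{s^3-152s^2+5126s-50000}{s^3(s-20)^2},\qquad
\frac{s^4-134s^3+3936s^2-42616s+161280}{(s^2-112)^3}.
\end{gather*}

As $t$ runs from $-\infty$ to $-c$, the function $s$ is real and runs from $-\infty$ to the least pole of $U$. We substitute $s=-192w$, $s^2=11520(1+w)$, $s=-20w$ and $s^2=112(1+w)$ respectively, and use the finite part
\[
\int_0^\infty w^{-\alpha-1}(1+w)^{-\beta}\,dw=\frac{\Gamma(-\alpha)\Gamma(\alpha+\beta)}{\Gamma(\beta)} .
\]
In the second and fourth cases the odd powers of $s$ contribute zero. After the common Gamma factors are removed, the remaining terms add up to
\begin{align*}
(3\nu+1)_2-\tfrac{81}{16}(4\nu+1)(3\nu+2)+\tfrac{135}{32}(4\nu+1)_2&=\tfrac1{16}P_1(\nu),\\
\tfrac34-\tfrac{2919}{256}(3\nu+\tfrac12)+\tfrac{903}{128}(3\nu+\tfrac12)_2&=\tfrac3{256}P_2(\nu),\\
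-(4\nu)_3+\tfrac{38}5(6\nu+1)(4\nu+1)_2\hspace{32mm}&\\
{}-\tfrac{2563}{200}(6\nu+1)_2(4\nu+2)+\tfrac{25}4(6\nu+1)_3&=\tfrac4{25}(2\nu+1)P_3(\nu),\\
\tfrac34-\tfrac{123}7(4\nu+\tfrac12)+\tfrac{90}7(4\nu+\tfrac12)_2&=\tfrac3{28}P_4(\nu),
\end{align*}
with the polynomials $P_i$ of the next table. The multiplication formula for the Gamma function now gives
\[
-\frac{\sin\pi h\nu}{\pi h}W_\nu J(\nu)=M_i\,a_i(\nu),\qquad
a_i(\nu)=\frac{(\frac12)_\nu(s_1)_\nu(1-s_1)_\nu(s_2)_\nu(1-s_2)_\nu}{(1)_\nu^5}P_i(\nu)|z|^\nu,
\]
where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
i&(\ell,N)&s_1,\,s_2&z&P_i(\nu)&M_i\\ \hline
1&(1,3)&1/4,\,1/3&-1/48&252\nu^2+63\nu+5&3/32\\
2&(1,5)&1/6,\,1/3&-1/80^3&5418\nu^2+693\nu+29&9/(256\sqrt5)\\
3&(2,5)&1/6,\,1/3&(3/5)^6&532\nu^2+126\nu+9&32/125\\
4&(2,7)&1/8,\,3/8&1/7^4&1920\nu^2+304\nu+15&3/(7\sqrt7)
\end{array}
\]
Hence $\Sigma(x)=M_i\sum_{n\ge0}(-1)^{hn}a_i(n+x)$.

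It remains to compute $D$. Write $L_d(s)=\sum_{n\ge1}\left(\frac dn\right)n^{-s}$. We use the classical values
\[
L_{-3}(3)=\frac{4\pi^3}{81\sqrt3},\quad L_{-4}(3)=\frac{\pi^3}{32},\quad L_{-7}(3)=\frac{32\pi^3}{343\sqrt7},\quad L_{-15}(3)=\frac{32\pi^3}{225\sqrt{15}} .
\]
Let $\mathcal O=\mathbb Z[\rho]$ if $\ell=1$ and $\mathcal O=\mathbb Z[i]$ if $\ell=2$, and regard $\mathcal E$ as a function of lattices up to scaling. Then $\mathcal F(\rho)=2\mathcal E(\mathcal O)$, which is $2\pi^3\zeta(3)/9$ and $\pi^3\zeta(3)/4$ respectively. There are $N+1$ sublattices $\mathfrak a\subset\mathcal O$ of index $N$, and each $\alpha\in\mathcal O\setminus N\mathcal O$ lies in exactly one. Therefore
\begin{equation}\label{hecke}
\sum_{\mathfrak a}\mathcal E(\mathfrak a)=(N^3+N^{-2})\,\mathcal E(\mathcal O).
\end{equation}
If $\ell=1$, the three unit multiples of $\mathbb Z+N\mathcal O$ contribute $\frac32\mathcal F(N\rho)$ to this sum. If $\ell=2$, the four unit multiples of $\mathbb Z+N\mathcal O$ and $(1+i)\mathbb Z+N\mathcal O$ contribute $2\mathcal F(N\rho)$.

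In the cases $(1,3)$ and $(2,5)$ the other sublattices are principal ideals. So (\ref{hecke}) gives, respectively,
\[
D=\Big(\frac{235}3-61\Big)\mathcal F(\rho)=\frac{104}{27}\pi^3\zeta(3),\qquad D=(769-521)\mathcal F(\rho)=62\pi^3\zeta(3).
\]

In the cases $(1,5)$ and $(2,7)$ the prime $N$ is inert. The Legendre symbol $\big(\frac{|\alpha|^2}N\big)$ has a constant value $\varepsilon(\mathfrak a)$ on $\mathfrak a\setminus N\mathcal O$. This value is $1$ exactly for the $(N+1)/2$ lattices just listed. Factoring the twisted zeta function of $\mathcal O$, we find that $\sum_{\mathfrak a}\varepsilon(\mathfrak a)\mathcal E(\mathfrak a)$ equals
\[
6\Big(\frac{5\sqrt3}2\Big)^3L_5(3)L_{-15}(3)\qquad\text{and}\qquad 4\cdot7^3L_{28}(3)L_{-7}(3)
\]
respectively. Adding this to (\ref{hecke}) gives $\frac{N+1}2\mathcal F(N\rho)$. The multiples of $\zeta(3)$ in $D$ then cancel, and we are left with
\[
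D=\frac{200\sqrt5}3\pi^3L_5(3),\qquad D=224\sqrt7\,\pi^3L_{28}(3).
\]
Substituting in Theorem \ref{general}, we obtain our main formulas.

\begin{theorem}\label{four}
As $x\to0$,
\begin{align*}
\sum_{n=0}^\infty(-1)^na_1(n+x)&=48\left(\frac1{\pi^2}-\frac32x^2+\frac{157}{24}\pi^2x^4\right)-23296\,\zeta(3)x^5+O(x^6),\\
\sum_{n=0}^\infty(-1)^na_2(n+x)&=128\sqrt5\left(\frac1{\pi^2}-\frac{15}2x^2+\frac{887}{8}\pi^2x^4\right)-5376000\,L_5(3)x^5+O(x^6),\\
\sum_{n=0}^\infty a_3(n+x)&=\frac{375}4\left(\frac1{\pi^2}-\frac43x^2+\frac{20}{3}\pi^2x^4\right)-54250\,\zeta(3)x^5+O(x^6),\\
\sum_{n=0}^\infty a_4(n+x)&=56\sqrt7\left(\frac1{\pi^2}-4x^2+\frac{124}{3}\pi^2x^4\right)-\frac{2^{10}7^4}3L_{28}(3)x^5+O(x^6).
\end{align*}
\end{theorem}

The constant terms are the sums found experimentally by Guillera \cite{Gu03} and, for the third series, by Almkvist and Guillera \cite{AG}. Our concern has been the whole expansion. Its form up to $x^4$, with $k$ and $j$ rational, was conjectured in \cite{Gu09}. The values $(k,j)=(3,157)$, $(15,2661)$, $(8/3,160)$, $(8,992)$ were obtained numerically in \cite[Table 3]{AG}. Theorem \ref{general} shows that they are values of polynomials in the degree of a modular equation. The appearance of $L(3,\chi)$ in the next coefficient is also an experimental observation; see \cite{Gu16} and \cite{CG}. For series for $1/\pi$, the analogous coefficient was related to Epstein zeta functions by Guillera and Rogers \cite{GR}.

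The earlier identities for shifted Ramanujan-like series for $1/\pi^2$ rest on hypergeometric WZ-pairs; see \cite{Gu08}, \cite{Gu11} and \cite{Au}. Au names the series with argument $1/7^4$ as one that his method does not reach. Theorem \ref{general} is a partial answer to the request in \cite{Gu11} for a modular explanation of these formulas. It does not cover all of \cite[Table 3]{AG}. In particular, we have not proved the series with polynomial $1640n^2+278n+15$, nor the one whose argument lies in $\mathbb Q(\sqrt5)$.

\end{document}
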